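\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{allcolors=[rgb]{0.1,0.1,0.4}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\enCat}[1]{{#1}\mbox{-}\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Setlc}{\mathbf{Set}_{lc}}
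\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Bicat}{\mathbf{BICAT}}
\newcommand{\Dbl}{\mathbf{DBL}}
\newcommand{\VDbl}{\mathbf{VDBL}}
\newcommand{\twoCAT}{2\mbox{-}\mathbf{CAT}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hto}{\nrightarrow}
\newcommand{\sx}[1]{\langle #1\rangle}

\title{Enrichment as a limit-reflecting embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a bicategory $\mathscr{B}$ can be recovered from the 2-category $\mathscr{B}\mbox{-}\mathbf{Cat}$, as long as it has local initial objects preserved by composition. In fact, every 2-functor $\mathscr{B}\mbox{-}\mathbf{Cat}\to\mathscr{C}\mbox{-}\mathbf{Cat}$ which preserves sets of objects and fully faithful functors is, up to isomorphism, change of base along an essentially unique lax functor. By adjoining local initial objects, we obtain a 2-functor from the 2-category $\mathbf{BICAT}$ of all bicategories, lax functors and icons to 2-categories over preorders. We prove that it preserves and reflects all weighted limits, and that a limit exists in $\mathbf{BICAT}$ exactly when the corresponding limit of 2-categories lies in its image up to equivalence. The limit-preservation theorem of Fujii and Lack follows by restricting to chaotic preorders. The embedding and reflection theorems also hold for pseudo double categories.
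\end{abstract}

\section{Introduction}

It has been known since \cite{EK} that a lax monoidal functor $F\colon\V\to\W$ induces a change-of-base 2-functor
\[
F_*\colon\enCat{\V}\to\enCat{\W},\qquad (F_*\X)(x,y)=F(\X(x,y)).
\]
Two features of $F_*$ are immediate: it leaves sets of objects unchanged, and it preserves fully faithful functors. Our starting point is that these two features characterize change of base, provided only that $\V$ has an initial object preserved by the tensor product in each variable.

A natural setting for this result is enrichment over bicategories. Let $\Bicat$ be the 2-category of bicategories, lax functors and icons \cite{Icons}, and let $\Setlc$ be the 2-category of sets and functions with exactly one 2-cell between any two parallel functions. Sending $\B$ to $\ob\colon\enCat{\B}\to\Setlc$ defines a 2-functor
\[
\Enr_\one\colon\Bicat\to\twoCAT/\Setlc .
\]
Fujii and Lack proved that $\Enr_\one$ preserves every weighted limit that exists in $\Bicat$ \cite[Theorem~2.1]{FL24}. They later showed that, although it has no left 2-adjoint, its extension to virtual double categories does have one, and that $\A\mapsto\enCat{\A}$ is then a familial 2-functor \cite{FL25}.

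These theorems carry information from the bases to the 2-categories of enriched categories. In this paper we go in the opposite direction. Some care is needed, since $\Enr_\one$ does not even reflect the terminal object (Example~\ref{ex:N}). The trouble is that a 1-cell of $\B$ need not occur as a hom of any $\B$-category. It always does if $\B$ \emph{has zeros}, meaning that its hom-categories have initial objects preserved by composition on either side.

Any bicategory $\B$ can be enlarged to a bicategory $\B_\bot$ with zeros, by adding a new initial object to each hom-category. A $\B_\bot$-category is a preorder $X$ together with a lax functor $X\to\B$, and the $\B$-categories are those for which $X$ is chaotic. Writing $\Ord$ for the 2-category of preorders, we therefore have a pullback
\begin{equation}\label{eq:pullback}
\begin{tikzcd}
\enCat{\B}\ar[r]\ar[d,"\ob"'] & \enCat{\B_\bot}\ar[d]\\
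\Setlc\ar[r,"(-)_c"'] & \Ord,
\end{tikzcd}
\end{equation}
whose right-hand side defines a refinement $\Enr_\bot\colon\Bicat\to\twoCAT/\Ord$ of $\Enr_\one$. Our main results say the following, with \emph{no} hypotheses on the bicategories or the weights.
\begin{itemize}
\item $\Enr_\bot$ is locally fully faithful, and a 2-functor $\enCat{\B_\bot}\to\enCat{\CC_\bot}$ over $\Ord$ is isomorphic to one in its image just when it preserves fully faithful functors (Corollary~\ref{cor:embedding}).
\item $\Enr_\bot$ preserves \emph{and reflects} all weighted limits (Theorem~\ref{thm:limits}).
\item A diagram in $\Bicat$ \emph{has} a limit, for a given weight, just when the limit of its image is equivalent to some $\Enr_\bot(\LL)$ (Theorem~\ref{thm:existence}).
\end{itemize}
In view of \eqref{eq:pullback}, the preservation half of the second statement implies \cite[Theorem~2.1]{FL24}. The third complements the existence theorems of \cite{LS}, which concern classes of weights, by a necessary and sufficient condition on an individual diagram.

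When zeros are already present there is no need to adjoin them. The first statement holds for $\Enr_\one$ itself if $\B$ has zeros (Theorem~\ref{thm:embedding}), and so does the second for cones whose vertex has zeros and whose legs preserve them. Moreover, any equivalence of 2-categories $\enCat{\B}\simeq\enCat{\CC}$, for bicategories with zeros, comes from an equivalence $\B\simeq\CC$ in $\Bicat$; here no compatibility with $\ob$ is assumed (Theorem~\ref{thm:equivalences}).

We prove the embedding and reflection theorems in the framework of \cite{FL25}. They hold for pseudo double categories, and in the embedding theorem the target may be any virtual double category. In this generality the characterization of change of base acquires one further condition, which is vacuous for bicategories.

Several ingredients of the proofs have a history. Encoding modules and their composites by two-part and three-part collages goes back to Street \cite{Street}, who recovered $\V$-modules from $\enCat{\V}$ as codiscrete cofibrations. Universal properties and characterizations of the structure formed by enriched categories \emph{together with their modules} are given in \cite{GS,Kawase}, and a more general kind of change of base, which may alter the objects, is studied in \cite{KLSS}. For preservation of limits we follow the argument of \cite{FL24}, while for reflection we adapt the familiar reconstruction of a morphism of bicategories from its nerve; see \cite{LP}. What makes the embedding theorem work is Lemma~\ref{lem:hom}. It isolates a single hom of an enriched category by means of two adjunctions and a fully faithful functor, and adjunctions are preserved by every 2-functor.

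Section~\ref{sec:embedding} contains the embedding theorem, Section~\ref{sec:limits} the results on limits, and Section~\ref{sec:recover} the reconstruction of the base.

\section{The embedding theorem}\label{sec:embedding}

We begin with size and notation. We use two Grothendieck universes, one an element of the other, and call their elements \emph{small} and \emph{large}. Enriched categories and preorders are small. Bases of enrichment, the objects of $\CAT$ and of $\twoCAT$, and the domains of weights are large. Slice 2-categories and weighted limits are strict.

A \emph{virtual double category} \cite{Leinster,CS} has objects, vertical morphisms, horizontal morphisms $f\colon a\hto b$, and cells. The boundary of a cell consists of a \emph{top}, which is a path $f_1,\dots,f_n$ of $n\ge0$ horizontal morphisms, a \emph{bottom}, which is one horizontal morphism $g$, and two vertical \emph{sides}. We write such a cell as $f_n.\,\cdots\,.f_1\to g$, or $1_a\to g$ if $n=0$, and we write composite cells as $\kappa\circ(\theta_m.\,\cdots\,.\theta_1)$ or $\kappa\circ 1_u$, even though horizontal composites need not exist. A cell is \emph{globular} if its sides are identities. Virtual double categories, their morphisms and (vertical) transformations form a 2-category $\VDbl$.

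By a \emph{double category} we mean a pseudo double category. There are full sub-2-categories
\[
\Bicat\subseteq\Dbl\subseteq\VDbl,
\]
where $\Dbl$ consists of double categories, lax functors and transformations, and a bicategory is a double category whose vertical morphisms are all identities. Each virtual double category $\CC$ is obtained from a double category, that of its horizontal paths \cite{DPP}, by discarding some horizontal morphisms and keeping all cells among the rest. Hence a morphism $F\colon\A\to\CC$ whose domain is a double category has the usual description as a \emph{lax functor}. It acts functorially on vertical morphisms and on unary cells, and has natural globular cells $\varphi_{f,g}\colon Fg.Ff\to F(g.f)$ and $\varphi_a\colon1_{Fa}\to F1_a$ satisfying
\begin{equation}\label{eq:lax}
\begin{gathered}
\varphi_{g.f,h}\circ(1.\varphi_{f,g})=F\mathsf a\circ\varphi_{f,h.g}\circ(\varphi_{g,h}.1),\\
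F\mathsf r\circ\varphi_{1_a,f}\circ(1.\varphi_a)=1_{Ff}=F\mathsf l\circ\varphi_{f,1_b}\circ(\varphi_b.1),
\end{gathered}
\end{equation}
where $\mathsf a,\mathsf l,\mathsf r$ are the associator and unitors of $\A$. Likewise, a transformation $\sigma\colon F\to G$ consists of natural families $\sigma_a$ and $\sigma_f$ compatible with the cells $\varphi$.

For a virtual double category $\A$, the 2-category $\enCat{\A}$ is as follows \cite{Leinster,FL25}.
\begin{itemize}
\item An $\A$-category $\X$ has a set of objects, an object $|x|$ of $\A$ (the \emph{extent}) for each object $x$, horizontal morphisms $\X(x,y)\colon|x|\hto|y|$, and globular cells $j_x\colon1_{|x|}\to\X(x,x)$ and $M_{x,y,z}\colon\X(y,z).\X(x,y)\to\X(x,z)$ which are unital and associative.
\item A functor $P\colon\X\to\Y$ has a function on objects, vertical morphisms $P_x\colon|x|\to|Px|$, and cells $P_{x,y}\colon\X(x,y)\to\Y(Px,Py)$ with sides $P_x$ and $P_y$, compatible with $j$ and $M$.
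\item A natural transformation $\alpha\colon P\to Q$ has cells $\alpha_x\colon1_{|x|}\to\Y(Px,Qx)$ with sides $P_x$ and $Q_x$, such that
\begin{equation}\label{eq:nat}
M\circ(\alpha_y.P_{x,y})=M\circ(Q_{x,y}.\alpha_x)\colon\X(x,y)\to\Y(Px,Qy).
\end{equation}
\end{itemize}
We call $P$ \emph{fully faithful} if every $P_{x,y}$ is invertible, and \emph{globular} if every $P_x$ is an identity. Over a bicategory all functors are globular.

A morphism $F$ of $\VDbl$ induces a 2-functor $F_*$ by application to all these data. In terms of a lax functor, $F_*$ applies $F$ to extents, to homs and to the components of functors, while
\begin{equation}\label{eq:change}
j^{F_*\X}_x=F(j_x)\circ\varphi,\qquad M^{F_*\X}_{x,y,z}=F(M_{x,y,z})\circ\varphi,\qquad (F_*\alpha)_x=F(\alpha_x)\circ\varphi .
\end{equation}
A transformation $\sigma\colon F\to G$ induces $\sigma_*\colon F_*\to G_*$, whose component at $\X$ is the identity on objects and is given by the $\sigma_{|x|}$ and $\sigma_{\X(x,y)}$.

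We regard preorders, such as $[n]=\{0<\dots<n\}$, as locally discrete bicategories. For a preorder $X$, a morphism $\X\colon X\to\A$ consists of the same data as an $\A$-category, except that $\X(x,y)$ is given only for $x\le y$, and $M_{x,y,z}$ only for $x\le y\le z$. Transformations between such morphisms are described in the same way as identity-on-objects functors. We get the $\A$-categories on a set $X$ by using the chaotic preorder $X_c$.

A horizontal morphism is a \emph{zero} if every boundary whose top contains it is the boundary of exactly one cell. We say that $\A$ \emph{has zeros} if there is a zero $0_{a,b}\colon a\hto b$ for all $a$ and $b$, and we then fix a choice of these. For bicategories this is the condition in the introduction. Given $\Y\colon[n]\to\A$ and a zero $|i|\hto|k|$ for each $i>k$, there is a unique $\A$-category $\widehat\Y$ which extends $\Y$ and has these zeros as its remaining homs. Indeed, each missing composition cell, and each missing axiom, has a zero in its top. For the same reason, to give a functor out of $\widehat\Y$ it suffices to give its components on homs $(i,k)$ with $i\le k$, and to check the axioms involving only these. We call $\widehat\Y$ the \emph{extension by zero} of $\Y$.

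Now let $\A$ be a double category, and $f_i\colon a_{i-1}\hto a_i$ $(1\le i\le n)$ a path in it. We write
\[
\sx{f_1,\dots,f_n}\colon[n]\to\A
\]
for the morphism whose hom at $(i,i)$ is $1_{a_i}$, whose hom at $i<k$ is $f_k.(f_{k-1}.(\cdots f_{i+1}))$, and whose cells $j$ and $M$ are the coherence isomorphisms. If $\A$ has zeros, we write $\Sigma(f_1,\dots,f_n)$ for its extension by zero. For $n=0$ the notation is $\sx{a}$ and $\Sigma(a)$.

A functor $\Sigma(f_1,\dots,f_n)\to\X$ amounts to objects $x_i$, vertical morphisms $u_i\colon a_i\to|x_i|$, and arbitrary cells $\theta_i\colon f_i\to\X(x_{i-1},x_i)$ with sides $u_{i-1}$ and $u_i$. For its component at $(i,i)$ has to be $j_{x_i}\circ1_{u_i}$, and its component at $i<k$ has to be $\theta_k.\,\cdots\,.\theta_{i+1}$ followed by composition in $\X$; the functor axioms then follow from the category axioms for $\X$. Transformations out of $\sx{f_1,\dots,f_n}$ have the same description. In particular a row of unary cells $\theta_1,\dots,\theta_n$ induces a transformation $\sx{\theta_1,\dots,\theta_n}$ and a functor $\Sigma(\theta_1,\dots,\theta_n)$, and a vertical morphism $u$ induces $\sx{u}$ and $\Sigma(u)$.

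Taking all the $u_i$ and $\theta_i$ to be identities, we get globular functors
\[
e_x\colon\Sigma(|x|)\to\X,\qquad e_{x,y}\colon\Sigma(\X(x,y))\to\X,\qquad e_{x,y,z}\colon\Sigma(\X(x,y),\X(y,z))\to\X .
\]
The component of $e_x$ at $(0,0)$ is $j_x$, and that of $e_{x,y,z}$ at $(0,2)$ is $M_{x,y,z}$. For any $P\colon\X\to\Y$ we have
\begin{equation}\label{eq:e}
P\,e_x=e_{Px}\,\Sigma(P_x),\qquad P\,e_{x,y}=e_{Px,Py}\,\Sigma(P_{x,y}).
\end{equation}

\begin{theorem}\label{thm:embedding}
Let $\A$ be a double category with zeros, and $\CC$ any virtual double category.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item The functor $(-)_*\colon\VDbl(\A,\CC)\to\twoCAT(\enCat{\A},\enCat{\CC})$ is fully faithful.
\item Let $H\colon\enCat{\A}\to\enCat{\CC}$ be a 2-functor over $\Setlc$. There are a lax functor $F\colon\A\to\CC$ and a 2-natural isomorphism $F_*\cong H$ with globular, identity-on-objects components if and only if $H$ preserves globular functors and fully faithful functors.
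\end{enumerate}
In particular, if $\A$ and $\CC$ are bicategories, then $\Bicat(\A,\CC)$ is equivalent to the category of 2-functors $\enCat{\A}\to\enCat{\CC}$ over $\Setlc$ which preserve fully faithful functors.
\end{theorem}

\begin{proof}
For (1), let $\tau\colon F_*\to G_*$ be 2-natural. Naturality with respect to $e_x$ shows that $\tau_\X$ fixes each object $x$, and that $(\tau_\X)_x=\sigma_{|x|}$, where $\sigma_a=(\tau_{\Sigma(a)})_0$. Naturality with respect to $e_{x,y}$ then shows that $(\tau_\X)_{x,y}=\sigma_{\X(x,y)}$, where $\sigma_f=(\tau_{\Sigma(f)})_{0,1}$. The families $\sigma_a$ and $\sigma_f$ are natural because $\tau$ is natural with respect to the $\Sigma(u)$ and $\Sigma(\theta)$. They are compatible with $\varphi_a$ because $\tau_{\Sigma(a)}$ preserves $j_0$, and with $\varphi_{f,g}$ because $\tau_{\Sigma(f,g)}$ preserves $M_{0,1,2}$. So $\sigma$ is a transformation with $\sigma_*=\tau$, and its defining formulas show that it is the only one.

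In (2) the condition is necessary, since $F_*$ preserves both classes of functors and both classes are closed under composition with globular isomorphisms. Suppose that $H$ satisfies it. We proceed in three steps:
\begin{enumerate}[label=(\alph*)]
\item we define $F$ on objects, morphisms and unary cells, and replace $H$ by an isomorphic 2-functor which acts by $F$ on extents, homs and functors;
\item we make $F$ into a lax functor such that $H\X=F_*\X$ for all $\X$;
\item we check that $H\alpha=F_*\alpha$ for all natural transformations $\alpha$.
\end{enumerate}

For (a), let $Fa$ be the extent of the unique object of $H\Sigma(a)$, and let $Fu=(H\Sigma(u))_0$. Since $He_x$ is globular, the extent of $x$ in $H\X$ is $F|x|$. The first equation of \eqref{eq:e} then gives $(HP)_x=F(P_x)$. Next put
\[
Ff=(H\Sigma(f))(0,1),\qquad F\theta=(H\Sigma(\theta))_{0,1}.
\]
By what we have just seen these have the correct boundaries, and all these assignments are functorial. By Lemma~\ref{lem:hom} below, the globular cell
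\[
\varepsilon_{x,y}=(He_{x,y})_{0,1}\colon F(\X(x,y))\to(H\X)(x,y)
\]
is invertible, and the second equation of \eqref{eq:e} gives $(HP)_{x,y}\circ\varepsilon_{x,y}=\varepsilon_{Px,Py}\circ F(P_{x,y})$. Transport the structure of each $H\X$ along the $\varepsilon_{x,y}$, and conjugate $H$ by the resulting globular, identity-on-objects isomorphisms. After this replacement we have
\begin{equation}\label{eq:strict}
(H\X)(x,y)=F(\X(x,y)),\qquad (HP)_x=F(P_x),\qquad (HP)_{x,y}=F(P_{x,y}).
\end{equation}

For (b), let $\varphi_a\colon1_{Fa}\to F1_a$ be the cell $j_0$ of $H\Sigma(a)$, and let $\varphi_{f,g}\colon Fg.Ff\to F(g.f)$ be the cell $M_{0,1,2}$ of $H\Sigma(f,g)$. By \eqref{eq:strict}, naturality of these cells is the statement that the functors $H\Sigma(u)$ and $H\Sigma(\theta_1,\theta_2)$ preserve $j_0$ and $M_{0,1,2}$ respectively. The same statement for $He_x$ and $He_{x,y,z}$ reads
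\begin{equation}\label{eq:structure}
j^{H\X}_x=F(j_x)\circ\varphi_{|x|},\qquad M^{H\X}_{x,y,z}=F(M_{x,y,z})\circ\varphi_{\X(x,y),\X(y,z)} .
\end{equation}
In $H\Sigma(f,g,h)$ we therefore have
\[
M_{0,1,2}=\varphi_{f,g},\qquad M_{0,2,3}=\varphi_{g.f,h},\qquad M_{1,2,3}=\varphi_{g,h},\qquad M_{0,1,3}=F\mathsf a\circ\varphi_{f,h.g},
\]
so that associativity at $(0,1,2,3)$ is the first line of \eqref{eq:lax}. In $H\Sigma(f)$ we have $j_0=\varphi_a$, $j_1=\varphi_b$, $M_{0,0,1}=F\mathsf r\circ\varphi_{1_a,f}$ and $M_{0,1,1}=F\mathsf l\circ\varphi_{f,1_b}$, so that the unit laws at $(0,1)$ are the second line. Thus $F$ is a lax functor, and by \eqref{eq:strict} and \eqref{eq:structure} the 2-functors $H$ and $F_*$ agree on categories and on functors.

For (c), consider the natural transformation $\kappa\colon e_0\to e_1\colon\Sigma(a)\to\Sigma(1_a)$ whose only component is the identity of $1_a$. The functor $e_{0,0}\colon\Sigma(1_a)\to\Sigma(a)$ is the identity on the hom at $(0,1)$, and $e_{0,0}\kappa$ is the identity 2-cell of $1_{\Sigma(a)}$. On applying $H$ and using \eqref{eq:strict}, we find that $(H\kappa)_0$ is the cell $j_0$ of $H\Sigma(a)$, which is $\varphi_a$. Now take $\alpha\colon P\to Q\colon\X\to\Y$ and an object $x$ of extent $a$. The cell $\alpha_x\colon1_a\to\Y(Px,Qx)$ determines a functor $T\colon\Sigma(1_a)\to\Y$ with $T\kappa=\alpha e_x$. Hence
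\[
(H\alpha)_x=(HT)_{0,1}\circ(H\kappa)_0=F(\alpha_x)\circ\varphi_a,
\]
which is $(F_*\alpha)_x$ by \eqref{eq:change}.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $\A$ and $\CC$ be as in Theorem~\ref{thm:embedding}, and let $H\colon\enCat{\A}\to\enCat{\CC}$ be a 2-functor over $\Setlc$ preserving globular functors and fully faithful functors. Then $(He_{x,y})_{0,1}$ is invertible for all objects $x,y$ of any $\A$-category $\X$.
\end{lemma}

\begin{proof}
We first make an observation valid over any base. Suppose that $J\colon\X\to\Y$ and $R\colon\Y\to\X$ are globular functors, and $\eta\colon1\to JR$ is a natural transformation, with
\begin{equation}\label{eq:reflection}
RJ=1,\qquad R\eta=1,\qquad \eta J=1 .
\end{equation}
Then $R_{w,Jz}\colon\Y(w,Jz)\to\X(Rw,z)$ is invertible for all $w\in\Y$ and $z\in\X$, with inverse $k=M\circ(J_{Rw,z}.\eta_w)$. Indeed $R_{w,Jz}\circ k=M\circ(1.j_{Rw})=1$ by the first two equations, while
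\[
k\circ R_{w,Jz}=M\circ((JR)_{w,Jz}.\eta_w)=M\circ(\eta_{Jz}.1)=1
\]
by \eqref{eq:nat} and the third. Dually, if $\eta$ goes from $JR$ to $1$ and satisfies \eqref{eq:reflection}, then each $R_{Jz,w}$ is invertible. The hypotheses of this observation are preserved by $H$.

Given $\X$, $x$ and $y$, form an $\A$-category $\Y$ by adding to $\X$ an object $s$ of extent $|x|$, with
\[
\Y(s,s)=1_{|x|},\qquad \Y(s,z)=\X(x,z),\qquad \Y(z,s)=0_{|z|,|x|}\qquad(z\in\X).
\]
Here $j_s$ is the identity, $M_{s,z,z'}=M_{x,z,z'}$, and $M_{s,s,z}$ and $M_{s,s,s}$ are unitors; the other new composition cells have a zero in their top. Each axiom either has a zero in its top, or is an axiom of $\X$, or follows from naturality and coherence of the unitors. Let $J\colon\X\to\Y$ be the inclusion. It has a globular retraction $R$ with $Rs=x$, $R_{s,s}=j_x$ and $R_{s,z}=1$. Define $\eta\colon1\to JR$ by $\eta_z=j_z$ for $z\in\X$ and $\eta_s=j_x\colon1_{|x|}\to\Y(s,x)$. The two sides of \eqref{eq:nat} are identities at $(z,z')$ and at $(s,z)$, are $j_x$ at $(s,s)$, and have a zero as top at $(z,s)$. So $\eta$ is natural, and it clearly satisfies \eqref{eq:reflection}. By the observation, $(HR)_{s,y}$ is invertible.

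Dually, form $\Z$ by adding to $\Y$ an object $t$ of extent $|y|$, with
\[
\Z(t,t)=1_{|y|},\qquad \Z(w,t)=\Y(w,y),\qquad \Z(t,w)=0_{|y|,|w|}\qquad(w\in\Y).
\]
The inclusion $J'\colon\Y\to\Z$ has a globular retraction $R'$ with $R't=y$ and $R'_{w,t}=1$, and there is a natural transformation $J'R'\to1$ satisfying \eqref{eq:reflection}. Hence $(HR')_{s,t}$ is invertible.

Finally, $\Z(s,t)=\X(x,y)$, and the full subcategory of $\Z$ on $s$ and $t$ is a copy of $\Sigma(\X(x,y))$. Its inclusion $K$ is fully faithful, so $(HK)_{0,1}$ is invertible. The composite
\[
\begin{tikzcd}
\Sigma(\X(x,y))\ar[r,"K"] & \Z\ar[r,"R'"] & \Y\ar[r,"R"] & \X
\end{tikzcd}
\]
is globular, sends $0$ and $1$ to $x$ and $y$, and is the identity on the hom at $(0,1)$. It is therefore $e_{x,y}$, and $(He_{x,y})_{0,1}=(HR)_{s,y}\circ(HR')_{s,t}\circ(HK)_{0,1}$ is invertible.
\end{proof}

We now remove the hypothesis on $\A$. For any virtual double category $\A$, let $\A_\bot$ be obtained by adding one new horizontal morphism $a\hto b$ for each pair of objects. A boundary whose top contains a new morphism is given exactly one cell, and no other cells are added. The new morphisms are zeros, and $(-)_\bot$ is a 2-functor in the evident way. If $\A$ is a double category or a bicategory then so is $\A_\bot$, any composite with a new factor being new.

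For the terminal bicategory $\one$, the bicategory $\one_\bot$ is the monoidal category $(\{0<1\},\wedge)$, so that $\enCat{\one_\bot}=\Ord$. We define
\[
\Enr_\bot\colon\VDbl\to\twoCAT/\Ord,\qquad \A\mapsto(\enCat{\A_\bot}\to\enCat{\one_\bot}),
\]
and use the same name for its restrictions. The preorder underlying an $\A_\bot$-category $\X$ has $x\le y$ just when $\X(x,y)$ lies in $\A$. The fibre of $\Enr_\bot(\A)$ over a preorder $X$ is thus $\VDbl(X,\A)$. In other words, viewing $X$ as a 2-functor $\one\to\Ord$, we have
\begin{equation}\label{eq:fibre}
(\twoCAT/\Ord)(X,\Enr_\bot(\A))\cong\VDbl(X,\A),
\end{equation}
2-naturally in $\A$. Restricting to chaotic preorders gives the pullback \eqref{eq:pullback}, which is also 2-natural in the base.

\begin{corollary}\label{cor:embedding}
For any double category $\A$ and any virtual double category $\CC$, the 2-functor $\Enr_\bot$ induces an equivalence between $\VDbl(\A,\CC)$ and the full subcategory of
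\[
(\twoCAT/\Ord)(\Enr_\bot(\A),\Enr_\bot(\CC))
\]
consisting of the 2-functors which preserve globular functors and fully faithful functors.
\end{corollary}

\begin{proof}
Transformations $F\to G$ extend uniquely to transformations $F_\bot\to G_\bot$, so full faithfulness follows from Theorem~\ref{thm:embedding}(1). If $H$ lies in the subcategory, Theorem~\ref{thm:embedding}(2) gives $G\colon\A_\bot\to\CC_\bot$ and an isomorphism $G_*\cong H$ with identity-on-objects components. Thus $G_*\X$ has the same underlying preorder as $H\X$, hence as $\X$, and the isomorphism lies over $\Ord$. Taking $\X=\Sigma(f)$, we see that $Gf$ is new if and only if $f$ is new. So $G=F_\bot$, where $F\colon\A\to\CC$ is the restriction of $G$.
\end{proof}

\begin{remark}\label{rmk:cartesian}
The fully faithful functors are exactly the cartesian morphisms for the ordinary functor underlying $\ob\colon\enCat{\A}\to\Setlc$. Indeed, if $P$ is fully faithful, then the required factorizations through $P$ are obtained, uniquely, by composing with the inverses of its components. Conversely, every function $X\to\ob(\Y)$ has a fully faithful lifting, obtained by restricting $\Y$, and cartesian liftings are unique up to isomorphism. It follows that \emph{any equivalence commuting with $\ob$ preserves fully faithful functors}.

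For bicategories this description is used in \cite[Proposition~4.2]{FL24} to show that each $F_*$ is a morphism of fibrations over $\Setlc$. Theorem~\ref{thm:embedding} says that, when the domain has zeros, there are no other morphisms of fibrations up to isomorphism.
\end{remark}

The next two examples show that the hypotheses cannot simply be omitted.

\begin{example}\label{ex:N}
Regard $(\mathbb N,+)$ as a discrete monoidal category; it has no zeros. In an $\mathbb N$-category we have $\X(y,x)+\X(x,y)=\X(x,x)=0$, so every hom is the number $0$, and $\ob\colon\enCat{\mathbb N}\to\Setlc$ is an isomorphism. Thus $\Enr_\one$ does not reflect the terminal object. Nor is it locally full, since the pairwise non-isomorphic monoidal functors $n\mapsto kn$ all induce the identity.

Even $\Enr_\bot$ fails to reflect isomorphisms on the whole of $\VDbl$. It inverts the inclusion of the empty virtual double category into one having a single object and no horizontal morphisms.
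\end{example}

\begin{example}
Take $\A=\Set$. Freely inverting all morphisms defines a 2-functor $\Cat\to\Cat$ over $\Setlc$. It is not a change of base, since the inclusion of an object into the category $0\rightrightarrows1$ does not remain fully faithful.

Discarding all non-invertible morphisms defines an endofunctor of the underlying category of $\Cat$ which preserves objects and fully faithful functors. It is not a change of base either, since it sends some singleton hom-sets to singletons and others to the empty set. So the action on 2-cells is essential.

Finally, let $\CC$ be the double category whose vertical category is that of monoids, with one horizontal morphism for each ordered pair of objects and one cell for each boundary. A $\CC$-category is a family of monoids, and $\X\mapsto(\X(x,x))_x$ is a 2-functor $\Cat\to\enCat{\CC}$ over $\Setlc$ preserving fully faithful functors but not globular ones. It is not isomorphic to any $F_*$, since all objects of $F_*\X$ have the same extent.
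\end{example}

\section{Weighted limits reflected by enrichment}\label{sec:limits}

Let $\K$ be $\Bicat$ or $\Dbl$, let $W\colon\D\to\CAT$ be a weight, and let $S\colon\D\to\K$ be a 2-functor. A \emph{cylinder} over $S$ with vertex $\LL$ is a 2-natural transformation $\lambda\colon W\to\K(\LL,S-)$. Its \emph{legs} are the lax functors $\lambda_w\colon\LL\to Sd$, for $d\in\D$ and $w\in Wd$.

\begin{theorem}\label{thm:limits}
For a cylinder $\lambda$ in $\K$ with vertex $\LL$, the following conditions are equivalent.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\lambda$ is a limit in $\K$.
\item $\Enr_\bot$ sends $\lambda$ to a limit in $\twoCAT/\Ord$.
\item $\K([n],-)$ sends $\lambda$ to a limit in $\CAT$ for $n=0,1,2,3$.
\end{enumerate}
They imply the following, and are equivalent to it if $\LL$ has zeros and each leg sends zeros to zeros.
\begin{enumerate}[label=\emph{(\arabic*)},start=4]
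\item $\Enr_\one$ sends $\lambda$ to a limit in $\twoCAT/\Setlc$.
\end{enumerate}
\end{theorem}

\begin{proof}
{[(1)$\implies$(2)]}
We use the method of \cite[Theorem~2.1]{FL24}, with preorders in place of sets. A 2-functor which is bijective on 2-cells is invertible, and $\twoCAT/\Ord$ is complete. So it suffices to show that $(\twoCAT/\Ord)(A,\Enr_\bot(-))$ sends $\lambda$ to a limit whenever $A$ is a 2-functor from the free 2-category on a 2-cell to $\Ord$. Such an $A$ is a pair of monotone maps $p\le q\colon X\to Y$, or equivalently a monotone map $[p,q]\colon[1]\times X\to Y$. Let $\pi\colon[1]\times X\to X$ be the projection. We claim that $(\twoCAT/\Ord)(A,\Enr_\bot(\CC))$ is the comma category of
\[
\begin{tikzcd}[column sep=large]
\VDbl(X,\CC)\ar[r,"\pi^*"] & \VDbl([1]\times X,\CC) & \VDbl(Y,\CC),\ar[l,"{[p,q]^*}"']
\end{tikzcd}
\]
2-naturally in $\CC\in\VDbl$.

An object of the comma category consists of $\X\colon X\to\CC$, $\Y\colon Y\to\CC$ and a transformation $\X\pi\to\Y[p,q]$. The restrictions of this transformation to $\{0\}\times X$ and $\{1\}\times X$ are $\CC_\bot$-functors $P,Q\colon\X\to\Y$ over $p$ and $q$. Its remaining data are cells $\alpha_{x,y}\colon\X(x,y)\to\Y(px,qy)$ for $x\le y$, and its remaining axioms are the equations of Lemma~\ref{lem:nat} below for $x\le y\le z$. In $\CC_\bot$ the other cells of that lemma are forced, and the other equations are automatic. So the remaining data amount to a $\CC_\bot$-natural transformation $\alpha\colon P\to Q$.

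A morphism of the comma category is a pair of identity-on-objects functors $\xi\colon\X\to\X'$ and $\zeta\colon\Y\to\Y'$ with $\zeta P=P'\xi$, $\zeta Q=Q'\xi$ and $\zeta_{px,qy}\circ\alpha_{x,y}=\alpha'_{x,y}\circ\xi_{x,y}$. Under the bijection of the lemma, the last condition says $\zeta\alpha=\alpha'\xi$. Since that bijection is defined by composing cells, these identifications are 2-natural in $\CC$, which proves the claim.

Preorders belong to $\K$. Thus the 2-functor in question is, on $\K$, a comma object of representables, and so it preserves all limits. Note that this argument applies equally when $\K=\VDbl$.

{[(2)$\implies$(3)]} This follows from \eqref{eq:fibre}.

{[(3)$\implies$(1)]}
Let $\Delta_3$ be the category of the ordinals $[0],\dots,[3]$ and monotone maps, and define $N\colon\K\to[\Delta_3^\op,\CAT]$ by $(N\CC)_n=\K([n],\CC)$. By (3), $N$ sends $\lambda$ to a limit; hence so does $[\Delta_3^\op,\CAT](N\A,N-)$ for each $\A\in\K$. We shall construct a retraction $\rho$, 2-natural in $\CC$, of
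\[
N\colon\K(\A,\CC)\to[\Delta_3^\op,\CAT](N\A,N\CC).
\]
The comparison functor $\K(\A,\LL)\to\{W,\K(\A,S-)\}$ is then a retract of an isomorphism, and so is an isomorphism.

Given $H\colon N\A\to N\CC$, define $F=\rho(H)$ as follows. Let $Fa$ be the extent of the object of $H\sx{a}$, and put
\[
Fu=(H\sx{u})_0,\qquad Ff=(H\sx{f})(0,1),\qquad F\theta=(H\sx{\theta})_{0,1}.
\]
These assignments are functorial, and have the correct boundaries because $H$ commutes with face maps. The edges of $\sx{f,g}$ are $\sx{f}$, $\sx{g}$ and $\sx{g.f}$, so the cell $M_{0,1,2}$ of $H\sx{f,g}$ has the form $\varphi_{f,g}\colon Fg.Ff\to F(g.f)$. The degeneracy map sends $\sx{a}$ to $\sx{1_a}$ and $\sx{u}$ to $\sx{1_u}$. So the cell $j_0$ of $H\sx{a}$ has the form $\varphi_a\colon1_{Fa}\to F1_a$, and $(H\sx{u})_{0,0}=F1_u$. The cells $\varphi$ are natural because $H\sx{\theta_1,\theta_2}$ and $H\sx{u}$ are transformations.

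To verify \eqref{eq:lax}, let $\Y\colon[2]\to\A$ have edges $\sx{f}$, $\sx{g}$ and $\sx{k}$ at $01$, $12$ and $02$, and write $m\colon g.f\to k$ for its cell $M_{0,1,2}$. There is a transformation $\sx{f,g}\to\Y$ whose edges are $1$, $1$ and $\sx{m}$. Applying $H$ to it shows that the cell $M_{0,1,2}$ of $H\Y$ is $Fm\circ\varphi_{f,g}$. If we use this for the four faces of $\sx{f,g,h}$, associativity in $H\sx{f,g,h}$ becomes the first line of \eqref{eq:lax}. If we use it for the two degeneracies of $\sx{f}$, the unit laws in $H\sx{f}$ become the second line. So $F$ is a lax functor.

For a morphism $\tau\colon H\to H'$, let $\rho(\tau)$ have components $(\tau_{\sx{a}})_0$ and $(\tau_{\sx{f}})_{0,1}$. These are natural since $\tau$ is natural with respect to the $\sx{u}$ and $\sx{\theta}$. They are compatible with $\varphi$ since $\tau_{\sx{f,g}}$ and $\tau_{\sx{a}}$ are transformations and $\tau$ commutes with faces and degeneracies. Thus $\rho$ is a functor, and $\rho N=1$ by inspection. Finally, $\rho$ is defined by reading off objects, morphisms and cells from simplices of $N\CC$. Reading these off commutes with composition by 1-cells and 2-cells of $\VDbl$, so $\rho$ is 2-natural in $\CC$.

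{[(2)$\implies$(4)]}
By \eqref{eq:pullback}, $\Enr_\one$ is $\Enr_\bot$ followed by pullback along $\Setlc\to\Ord$, and the latter is a right 2-adjoint.

{[(4)$\implies$(3)]}
Suppose that $\LL$ has zeros and that the legs preserve them. For a preorder $Y$, let $\Phi(Y)$ be the category of cylinders over $S$ with vertex $Y$, and let $c_Y\colon\K(Y,\LL)\to\Phi(Y)$ be composition with $\lambda$. The fibre of $\Enr_\one(\CC)$ over a set $X$ is $\K(X_c,\CC)$, so (4) implies that each $c_{X_c}$ is invertible. In particular $c_{[0]}$ is invertible. Put $X=\{0,\dots,n\}$; we shall exhibit $c_{[n]}$ as a retract of $c_{X_c}$.

Restriction along $[n]\to X_c$ commutes with $c$. On $\K(-,\LL)$ it has the section $\Y\mapsto\widehat\Y$ given by the chosen zeros of $\LL$. To define a section on $\Phi$, take $\gamma\in\Phi([n])$. Its restriction to the vertex $i$ is the image under $c_{[0]}$ of a unique one-object $\LL$-category, of extent $a_i$ say. Then $\gamma_w(i)=\lambda_w(a_i)$ for each $w$, and we let $\widehat\gamma_w$ be the extension of $\gamma_w$ by the zeros $\lambda_w(0_{a_i,a_k})$. For $h\colon d\to d'$ in $\D$ we have $Sh\circ\widehat\gamma_w=\widehat\gamma_{(Wh)w}$, since both sides extend $\gamma_{(Wh)w}$ by the same zeros. Transformations out of an extension by zero correspond bijectively to their restrictions to $[n]$. Hence the 2-cells of the cylinder $\gamma$ extend uniquely, and the equations which they satisfy persist; the same holds for morphisms of cylinders. We obtain a functor $\gamma\mapsto\widehat\gamma$ which is a section of restriction. By construction the two sections commute with $c$, so $c_{[n]}$ is a retract of $c_{X_c}$.
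\end{proof}

The following is the version for virtual double categories of \cite[Lemma~2.2]{FL24}.

\begin{lemma}\label{lem:nat}
Let $P,Q\colon\X\to\Y$ be functors enriched over a virtual double category. Natural transformations $\alpha\colon P\to Q$ are in bijection with families of cells $\alpha_{x,y}\colon\X(x,y)\to\Y(Px,Qy)$, with sides $P_x$ and $Q_y$, such that
\[
M\circ(Q_{y,z}.\alpha_{x,y})=\alpha_{x,z}\circ M_{x,y,z}=M\circ(\alpha_{y,z}.P_{x,y}).
\]
The bijection takes $\alpha_{x,y}$ to be the cell \eqref{eq:nat}.
\end{lemma}

\begin{proof}
Given $\alpha$, the two equations follow from associativity and the functoriality of $Q$ and $P$, using the right and left sides of \eqref{eq:nat} respectively. The unit laws give $\alpha_{x,x}\circ j_x=\alpha_x$. Conversely, given a family, put $\alpha_x=\alpha_{x,x}\circ j_x$. The first equation with $y=x$, composed with $1.j_x$, gives $\alpha_{x,z}=M\circ(Q_{x,z}.\alpha_x)$. The second with $y=z$, composed with $j_z.1$, gives $\alpha_{x,z}=M\circ(\alpha_z.P_{x,z})$. So $\alpha$ is natural and induces the given family.
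\end{proof}

Since condition (2) of Theorem~\ref{thm:limits} does not mention $\K$, the inclusion $\Bicat\to\Dbl$ preserves all weighted limits.

\begin{remark}
Passing from $\Enr_\one$ to $\Enr_\bot$ does not lose the adjoint found in \cite{FL25}. It is shown there that $\Enr_\one\colon\VDbl\to\twoCAT/\Setlc$ has a left 2-adjoint; hence so does the induced 2-functor $\VDbl/\one_\bot\to\twoCAT/\Ord$ between slices. Also $(-)_\bot\colon\VDbl\to\VDbl/\one_\bot$ has a left 2-adjoint, which discards the horizontal morphisms lying over the zero. The composite $\Enr_\bot\colon\VDbl\to\twoCAT/\Ord$ is therefore a right 2-adjoint.
\end{remark}

Theorem~\ref{thm:limits} tests a given cylinder. Combining it with the embedding theorem, we can decide whether a limit exists without being given one.

\begin{theorem}\label{thm:existence}
Let $W\colon\D\to\CAT$ and $S\colon\D\to\Bicat$ be 2-functors. The limit $\{W,S\}$ exists in $\Bicat$ if and only if $\{W,\Enr_\bot\circ S\}$ is equivalent in $\twoCAT/\Ord$ to $\Enr_\bot(\LL)$ for some bicategory $\LL$. In that case $\{W,S\}$ is equivalent to $\LL$ in $\Bicat$.
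\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{thm:limits}. For sufficiency, recall that the 2-category $\VDbl$ is complete \cite[Proposition~2.12]{Arkor}, and let $\V$ be the $W$-weighted limit of $S$ there. The 2-functor taking vertical categories is representable, so the vertical category of $\V$ is a weighted limit of discrete categories and is itself discrete. We write $\V(v,v')$ for the category of horizontal morphisms $v\hto v'$ and unary cells.

As noted in the proof of Theorem~\ref{thm:limits}, $\Enr_\bot$ preserves limits in $\VDbl$. So we have an equivalence $\Enr_\bot(\LL)\to\Enr_\bot(\V)$ over $\Ord$. It preserves fully faithful functors by Remark~\ref{rmk:cartesian}, and all $\V_\bot$-functors are globular. By Corollary~\ref{cor:embedding} it is isomorphic to $\Enr_\bot(F)$ for some $F\colon\LL\to\V$, and by \eqref{eq:fibre} each $\VDbl([n],F)$ is an equivalence of categories. It remains to adjust $\LL$ so that these equivalences become isomorphisms.

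Faithfulness of $\VDbl([1],F)$, applied to transformations $\sx{\theta}$, shows that each functor $F\colon\LL(a,b)\to\V(Fa,Fb)$ is faithful. We use the standard factorization of a faithful functor as an equivalence followed by a functor which lifts isomorphisms uniquely; see \cite[Section~5]{AHS}. Explicitly, an object of $\LL'(a,b)$ is a class $[f,t]$ of pairs consisting of $f\in\LL(a,b)$ and an isomorphism $t\colon Ff\to v$, where $(f,t)$ and $(f',t')$ are identified if $t=t'\circ Fk$ for some isomorphism $k\colon f\to f'$. A morphism $[f,t]\to[g,s]$ is a morphism $m$ of $\V(Fa,Fb)$ such that $s^{-1}mt=Fk$ for some $k\colon f\to g$. Then $f\mapsto[f,1]$ is an equivalence $\LL(a,b)\to\LL'(a,b)$, whose composite with the functor $U\colon[f,t]\mapsto v$ is $F$. An isomorphism $m$ with domain $U[f,t]$ lifts to an isomorphism $[f,t]\to[f,mt]$. This lifting is unique: if $m\colon[f,t]\to[g,s]$ is invertible in $\LL'(a,b)$, then the corresponding $k$ is invertible by faithfulness, and so $[g,s]=[f,mt]$.

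Transport of structure along these equivalences makes the $\LL'(a,b)$ the hom-categories of a bicategory $\LL'$, with an identity-on-objects equivalence $J\colon\LL'\to\LL$ in $\Bicat$. On each hom-category $FJ$ is isomorphic to $U$. A second transport gives a lax functor $F'\cong FJ$ which is equal to $U$ on each hom-category.

The functor $\VDbl([n],F')$ is still an equivalence, and it now lifts isomorphisms uniquely. Indeed, given $\Y\colon[n]\to\LL'$ and an isomorphism $F'\Y\to\Z$, we lift its component on each hom and transport the structure of $\Y$ along these liftings. The result is sent by $F'$ to $\Z$, and no other choice is possible. An equivalence which lifts isomorphisms uniquely is bijective on objects, and so is an isomorphism. Thus the cylinder corresponding to $F'\colon\LL'\to\V$ satisfies condition (3) of Theorem~\ref{thm:limits}, and $\LL'$ is the required limit.
\end{proof}

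\section{Recovering the base}\label{sec:recover}

So far our 2-functors have been required to commute with $\ob$. For equivalences, and for bicategories as bases, this requirement can be dropped, because $\ob$ is determined by $\enCat{\B}$. By an equivalence of 2-categories we mean an equivalence in $\twoCAT$; we make no claim about biequivalences.

\begin{theorem}\label{thm:equivalences}
Let $\B$ and $\CC$ be bicategories with zeros. Every equivalence of 2-categories $E\colon\enCat{\B}\to\enCat{\CC}$ is isomorphic to $F_*$ for an equivalence $F\colon\B\to\CC$ in $\Bicat$, and $F$ is unique up to an invertible icon.
\end{theorem}

\begin{proof}
Since $\B$ is a bicategory, the functors $\Sigma(b)\to\X$ are precisely the $e_x$ with $|x|=b$. In particular $\Sigma(b)$ has no endomorphism other than the identity, and $\Sigma(b)\cong\Sigma(b')$ only if $b=b'$.

We claim that $\X$ is isomorphic to some $\Sigma(b)$ if and only if it is not initial and every functor from a non-initial object to $\X$ has a section. Here initial means empty. If $\Y\to\Sigma(b)$ is a functor and $y\in\Y$, then $e_y$ is a section. Conversely, if $\X$ has the stated property, choose $x\in\X$ and a section $P$ of $e_x$. Then $Pe_x$ is an endomorphism of $\Sigma(|x|)$, so it is the identity and $e_x$ is invertible.

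The property in the claim is invariant under equivalence. Hence each $E\Sigma(b)$ is isomorphic to some $\Sigma(c)$, and $b\mapsto c$ is a bijection between the objects of $\B$ and those of $\CC$. Since $E$ is fully faithful, we get bijections
\[
\ob(\X)\cong\coprod_b\ob\,\enCat{\B}(\Sigma(b),\X)\cong\coprod_c\ob\,\enCat{\CC}(\Sigma(c),E\X)\cong\ob(E\X),
\]
natural in $\X$. After renaming the objects of each $E\X$ along these, we may suppose that $E$ commutes with $\ob$ on objects and 1-cells. It then lies over $\Setlc$, whose 2-cells are unique. By Remark~\ref{rmk:cartesian} it preserves fully faithful functors, and so $E\cong F_*$ for some $F$ by Theorem~\ref{thm:embedding}(2).

In the same way an inverse equivalence of $E$ is isomorphic to some $G_*$. Then $(GF)_*\cong1$ and $(FG)_*\cong1$, whence $GF\cong1$ and $FG\cong1$ by Theorem~\ref{thm:embedding}(1). Uniqueness also follows from Theorem~\ref{thm:embedding}(1).
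\end{proof}

The one-object case is as follows.

\begin{corollary}
Let $\V$ and $\W$ be monoidal categories with initial objects preserved by the tensor product in each variable. The 2-categories $\enCat{\V}$ and $\enCat{\W}$ are equivalent if and only if $\V$ and $\W$ are monoidally equivalent. The group of isomorphism classes of self-equivalences of the 2-category $\enCat{\V}$ is isomorphic to the group of isomorphism classes of monoidal self-equivalences of $\V$.
\end{corollary}

We end with an example of how the embedding theorem extends the closure properties obtained in \cite{FL24}, by removing the assumption that the diagram comes from $\Bicat$.

\begin{example}
Let $\B$ be a bicategory with zeros, and let $G$ be any 2-comonad on $\enCat{\B}$ whose underlying 2-functor lies over $\Setlc$ and preserves fully faithful functors. By Theorem~\ref{thm:embedding}(2) we may replace $G$ by an isomorphic 2-comonad of the form $F_*$. By Theorem~\ref{thm:embedding}(1) its counit and comultiplication come from unique icons $F\to1$ and $F\to FF$, and these satisfy the comonad axioms. Now every comonad $F$ in $\Bicat$ has an Eilenberg--Moore object $\B^F$, and $\enCat{\B^F}$ is the 2-category of strict $F_*$-coalgebras \cite[Example~3.9]{FL24}. So the strict $G$-coalgebras are themselves the categories enriched over a bicategory.
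\end{example}

\end{document}
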